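\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\H{{\mathbf{H}}}
\def\N{{\mathbf{N}}}

\begin{document}

\title[Curvature bound for ramified Gauss maps]
{A short proof of the curvature bound for ramified Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D35, 53C42; Secondary 30F45, 53A10}

\begin{abstract}
We give a short, self-contained proof of Kawakami's curvature bound for the metric
$(1+|g|^{2})^{m}|\omega|^{2}$ on an open Riemann surface, where the totally ramified
values of $g$ have total weight greater than $m+2$. The proof applies the second
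derivative test to one explicit function, and it yields an explicit constant.
The case $m=2$ contains Fujimoto's theorems on the omitted and ramified values of
the Gauss map of a minimal surface in Euclidean three-space.
\end{abstract}

\maketitle

\section{Introduction}
A restriction on the Gauss map of a minimal surface in $\R^{3}$ often forces the
Gaussian curvature $K$ to be small far from the boundary. Estimates of the form
$|K|^{1/2}\leq C/d$, with $d$ the distance to the boundary, go back to Heinz
\cite{He1952} and Osserman \cite{Os1960}. Fujimoto obtained such an estimate when the
Gauss map omits five values \cite{Fu1988}, and later when its totally ramified values
have total weight $\gamma>4$ \cite{Fu1992}. Kawakami \cite{Ka2013, Ka2015} extended
these results to all metrics $ds^{2}=(1+|g|^{2})^{m}|\omega|^{2}$, for which the sharp
condition is $\gamma>m+2$. His theorem \cite[Theorem 2.1]{Ka2015} covers the Gauss maps
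of several classes of surfaces at once.

We know of two proofs of that theorem, and both rest on Fujimoto's derivative estimate
for ramified meromorphic functions on a disk \cite[Corollary 1.4.15]{Fu1993}. The
original proof reduces the multiplicities to finitely many cases, constructs a singular
flat metric, and shows that a radius of a maximal flat disk diverges in the surface.
The recent proof of Kasao \cite{Kas2026} argues by contradiction, using the blow-up
criterion of Ros \cite{Ro2002} as extended by Kasao and Kawakami \cite{KK2024}. Besides
Fujimoto's estimate, it uses the Zalcman lemma, Nevanlinna's ramification theorem,
Yau's Schwarz lemma and an auxiliary flat metric. In another direction, Al\'{\i}as and
Mero\~no \cite{AM2026} applied the Omori--Yau maximum principle to a weighted curvature
function, and so reproved that a complete minimal surface whose Gauss map omits an open
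set is a plane. Their argument does not reach finitely many omitted values.

The purpose of this note is to prove the full theorem directly in the metric $ds^{2}$,
with none of these tools. Beyond calculus, we use only geodesic polar coordinates and
the Jacobi equation. We write down a function $v\geq 0$ such that
$$
\Delta\log v\geq a^{2}v^{2},\qquad -b^{2}v^{2}\leq K\leq 0
$$
for constants $a, b>0$, and we maximize $(R^{2}-r^{2})v$ on a geodesic disk of radius $R$.
To estimate $\Delta r$ one needs a lower bound for $K$, which appears circular. However,
if $x$ is the maximum point, then $v\leq v(x)$ on the whole radius leading to $x$. Hence
$K\geq -b^{2}v(x)^{2}$ there. The resulting error is linear in $v(x)$, and the quadratic
term $a^{2}v(x)^{2}$ absorbs it.

The ingredients have well-known sources. The singular factors of $v$ are those of
Fujimoto \cite{Fu1992, Fu1993}. Correcting them by bounded factors to obtain negative
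curvature is a device from elementary proofs of the Picard theorem \cite{Rob1939, MS1983}.
The cutoff argument is that of Ahlfors \cite{Ah1938}, Cheng and Yau \cite{CY1975} and
Yau \cite{Ya1978}; see also \cite{Os1999} for a Schwarz lemma on geodesic disks.
Applying the maximum principle to the curvature times a function of the normal is
familiar from Ecker and Huisken \cite{EH1989}, and extracting a curvature bound from a
weighted maximum is the usual first step of a blow-up argument. What we add is the
observation that these devices together give the theorem in its sharp range.

Section 2 contains the statement and its consequence for complete metrics. The proof
occupies Section 3. In Section 4 we recall what the theorem says about surfaces.

\section{Main results}
Riemann surfaces are assumed connected, and metrics are smooth and positive definite.
We write $K$ for the Gaussian curvature. For a point $p$, we let $d(p)\in(0,\infty]$ be
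the infimum of the lengths of divergent curves starting at $p$, and we read $C/\infty$
as $0$. Half the chordal distance on $\C\cup\{\infty\}$ is
$$
|\alpha,\beta|=\frac{|\alpha-\beta|}{\sqrt{1+|\alpha|^{2}}\sqrt{1+|\beta|^{2}}},
\qquad |\alpha,\infty|=\frac{1}{\sqrt{1+|\alpha|^{2}}}.
$$
It satisfies the triangle inequality and is at most $1$.
The following is \cite[Theorem 2.1]{Ka2015}, with an explicit constant.

\begin{theorem}\label{thm-main}
Let $m\in\N$, and let $g$ be a meromorphic function and $\omega$ a holomorphic $1$-form
on an open Riemann surface $\Sigma$ such that
\begin{equation}\label{equ-metric}
ds^{2}=(1+|g|^{2})^{m}|\omega|^{2}
\end{equation}
is a metric. Take distinct values $\alpha_{1},\ldots,\alpha_{q}\in\C\cup\{\infty\}$ and
$\nu_{1},\ldots,\nu_{q}\in\N\cup\{\infty\}$ with
$$
\gamma:=\sum_{j=1}^{q}\biggl(1-\frac{1}{\nu_{j}}\biggr)>m+2.
$$
Assume that, for each $j$, no $\alpha_{j}$-point of $g$ has multiplicity less than
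$\nu_{j}$. Then every $p\in\Sigma$ satisfies
\begin{equation}\label{equ-main}
|K(p)|^{1/2}\leq\frac{C}{d(p)},\qquad
C=\frac{200\,m\gamma^{2}}{(\gamma-m-2)^{2}}\biggl(\frac{15}{L}\biggr)^{2\gamma},
\end{equation}
where $L=\min_{i<j}|\alpha_{i},\alpha_{j}|$.
\end{theorem}

Here $\N=\{1,2,\ldots\}$; for $m=0$ the metric is flat and there is nothing to estimate.
We have not tried to optimize $C$.

\begin{corollary}[\cite{Ka2013, Ka2015}]\label{cor-complete}
If, in Theorem \ref{thm-main}, the metric is complete, then $g$ is constant.
In particular, a nonconstant $g$ for which \eqref{equ-metric} is complete omits no more
than $m+2$ values.
\end{corollary}

\begin{proof}
Completeness gives $d\equiv\infty$, so $K\equiv 0$, and $g$ is constant by
Lemma \ref{lem-identities} below. For the second assertion, take $\nu_{j}=\infty$ at
each of $m+3$ omitted values.
\end{proof}

\section{Proof of the main theorem}
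\subsection{Two lemmas}
The operators $\nabla$ and $\Delta$ always refer to $ds^{2}$. If $ds=\lambda|dz|$ in a
local coordinate, then $\Delta=4\lambda^{-2}\partial_{z}\partial_{\bar z}$ and
$K=-\Delta\log\lambda$. Put
$$
u=\frac{|g'|}{(1+|g|^{2})\lambda}.
$$
This is a globally defined continuous function on $\Sigma$, smooth where it is positive.
It vanishes to order $l-1$ at a point where $g$ has multiplicity $l$, poles included.
The first lemma is a standard computation.

\begin{lemma}\label{lem-identities}
The metric \eqref{equ-metric} has curvature $K=-2mu^{2}$. Moreover, let
$\chi=|g,\alpha|$ with $\alpha\in\C\cup\{\infty\}$. Wherever $u>0$ and $\chi>0$, we have
\begin{gather*}
\Delta\log u=-2(m+2)u^{2},\\
\Delta\log\chi=-2u^{2},\qquad |\nabla\log\chi|^{2}=(\chi^{-2}-1)u^{2}.
\end{gather*}
\end{lemma}

\begin{proof}
By continuity we may work away from the poles of $g$. Differentiating
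$\varphi=\frac12\log(1+|g|^{2})$ gives
\begin{equation}\label{equ-phi}
\Delta\varphi=2u^{2},\qquad |\nabla\varphi|^{2}=|g|^{2}u^{2}.
\end{equation}
Up to harmonic functions, $\log\lambda$ equals $m\varphi$ and $\log u$ equals
$-(m+2)\varphi$. This gives the formulas for $K$ and $\Delta\log u$.
If $\alpha=\infty$, then $\log\chi=-\varphi$, and the other two formulas are
\eqref{equ-phi}. If $\alpha\neq\infty$, apply \eqref{equ-phi} with the same $\lambda$
to $h=(1+\bar{\alpha}g)/(g-\alpha)$, which satisfies $1+|h|^{2}=\chi^{-2}$ and
$|h'|/(1+|h|^{2})=|g'|/(1+|g|^{2})$.
\end{proof}

The second is a Schwarz lemma in which the curvature is bounded below only in terms of
the function to be estimated.

\begin{lemma}\label{lem-Schwarz}
Let $(\Sigma,ds^{2})$ be a Riemannian surface, and let $v\geq 0$ be a continuous function
on $\Sigma$ which is smooth on $\{v>0\}$. Suppose that, for constants $a,b>0$,
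$$
-b^{2}v^{2}\leq K\leq 0\quad\text{on }\Sigma,\qquad
\Delta\log v\geq a^{2}v^{2}\quad\text{on }\{v>0\}.
$$
Then $v(p)\leq 2(a+b)/(a^{2}d(p))$ for every $p\in\Sigma$.
\end{lemma}

\begin{proof}
We may assume $v(p)>0$. Fix $0<R<d(p)$. A geodesic that cannot be continued is
divergent, so $\exp_{p}$ is defined on the closed disk $B\subset T_{p}\Sigma$ of
radius $R$. In polar coordinates on $B$,
$$
\exp_{p}^{*}ds^{2}=dr^{2}+J^{2}d\theta^{2},\qquad
J''=-KJ,\quad J(0)=0,\quad J'(0)=1,
$$
where the primes denote $\partial/\partial r$. Since $K\leq 0$, we have $J'\geq 1$ and
$J\geq r$. Thus $\exp_{p}$ is a local diffeomorphism, and we pull back the metric and
$v$ to $B$. There $r^{2}$ is smooth, and $|\nabla r|=1$ and $\Delta r=J'/J$ for $r>0$.

The function $F=(R^{2}-r^{2})v$ is positive at the origin and zero on $\partial B$.
It therefore attains its maximum at an interior point $x$, and $v(x)>0$.
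Put $k=b\,v(x)$. As $R^{2}-r^{2}$ decreases with $r$, on the disk $\{r\leq r(x)\}$ we
have $v\leq v(x)$, and hence $-K\leq k^{2}$. On this disk
$$
\bigl((J')^{2}-k^{2}J^{2}\bigr)'=2JJ'(-K-k^{2})\leq 0,
$$
so $J'\leq\sqrt{1+k^{2}J^{2}}\leq 1+kJ$. Together with $J\geq r$, this gives
$$
\Delta(r^{2})=2+2rJ'/J\leq 4+2kr\qquad\text{on }\{r\leq r(x)\}.
$$
The bound also holds at the origin, where $\Delta(r^{2})=4$.

Now $\Delta\log F\leq 0$ at $x$. Hence, at that point,
$$
a^{2}v^{2}\leq\Delta\log v\leq-\Delta\log(R^{2}-r^{2})
\leq\frac{4+2brv}{R^{2}-r^{2}}+\frac{4r^{2}}{(R^{2}-r^{2})^{2}}.
$$
Multiplying by $(R^{2}-r^{2})^{2}$, we obtain $a^{2}F(x)^{2}\leq 4R^{2}+2bRF(x)$.
Therefore
$$
R\,v(p)\leq\frac{F(x)}{R}\leq\frac{b+\sqrt{b^{2}+4a^{2}}}{a^{2}}\leq\frac{2(a+b)}{a^{2}},
$$
and we let $R\to d(p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
If $g$ is constant, then $K\equiv 0$, so let $g$ be nonconstant. Discard the indices
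with $\nu_{j}=1$. This does not change $\gamma$, and the remaining values are still at
least $L$ apart. Now $\mu_{j}:=1-1/\nu_{j}$ lies in $[1/2,1]$, so $q\leq 2\gamma$. Set
$$
\varepsilon=\frac{\gamma-m-2}{5\gamma}\in\Bigl(0,\frac15\Bigr),\qquad
\chi_{j}=|g,\alpha_{j}|,
$$
and define
$$
v=u\prod_{j=1}^{q}\chi_{j}^{\,\varepsilon-\mu_{j}}\exp(\chi_{j}^{\,\varepsilon})
$$
outside the discrete set $E=g^{-1}(\{\alpha_{1},\ldots,\alpha_{q}\})$. Put $v=0$ on $E$.
We check the hypotheses of Lemma \ref{lem-Schwarz}.

In a coordinate $z$ centered at an $\alpha_{j}$-point of multiplicity $l\geq\nu_{j}$,
the function $v$ is comparable to $|z|$ raised to the power
$$
(l-1)+l(\varepsilon-\mu_{j})=\Bigl(\frac{l}{\nu_{j}}-1\Bigr)+l\varepsilon>0.
$$
Thus $v$ is continuous on $\Sigma$, and it is smooth where it is positive.
Since $\chi_{j}\leq 1$, $\varepsilon<\mu_{j}$ and $u=0$ on $E$, we have $u\leq v$
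everywhere. By Lemma \ref{lem-identities},
\begin{equation}\label{equ-b}
-b^{2}v^{2}\leq K\leq 0,\qquad b=\sqrt{2m}.
\end{equation}

On $\{v>0\}$, the same lemma gives
$$
\Delta(\chi_{j}^{\,\varepsilon})
=\chi_{j}^{\,\varepsilon}\bigl(\varepsilon^{2}(\chi_{j}^{-2}-1)-2\varepsilon\bigr)u^{2}
\geq\bigl(\varepsilon^{2}\chi_{j}^{\,\varepsilon-2}-3\varepsilon\bigr)u^{2}.
$$
Using $5q\varepsilon\leq 10\gamma\varepsilon=2(\gamma-m-2)$, we deduce that
\begin{equation}\label{equ-Laplacian}
\begin{split}
\Delta\log v
&\geq\Bigl(-2(m+2)+2(\gamma-q\varepsilon)-3q\varepsilon
+\varepsilon^{2}\sum_{j}\chi_{j}^{\,\varepsilon-2}\Bigr)u^{2}\\
&\geq\varepsilon^{2}u^{2}\sum_{j}\chi_{j}^{\,\varepsilon-2}.
\end{split}
\end{equation}
At a given point of $\{v>0\}$, let $\chi_{i}$ be the smallest of the $\chi_{j}$.
For $j\neq i$ we have $L\leq\chi_{i}+\chi_{j}\leq 2\chi_{j}$, and so
$\chi_{j}^{\,\varepsilon-\mu_{j}}\leq(2/L)^{\mu_{j}}$. Since $q\leq 2\gamma$ and
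$2e^{2}<15$,
$$
v\leq e^{q}(2/L)^{\gamma}\,u\,\chi_{i}^{\,\varepsilon-\mu_{i}}
\leq(15/L)^{\gamma}\,u\,\chi_{i}^{\,\varepsilon/2-1}.
$$
Squaring this and comparing with the $i$-th term in \eqref{equ-Laplacian}, we get
\begin{equation}\label{equ-a}
\Delta\log v\geq a^{2}v^{2},\qquad a=\varepsilon(L/15)^{\gamma}.
\end{equation}

By \eqref{equ-b} and \eqref{equ-a}, Lemma \ref{lem-Schwarz} applies. As $a<1<b$,
$$
|K(p)|^{1/2}\leq b\,v(p)\leq\frac{2b(a+b)}{a^{2}d(p)}\leq\frac{8m}{a^{2}d(p)},
$$
which is \eqref{equ-main}. \qed

\begin{remark}
The two hypotheses have separate roles. The multiplicities make $v$ vanish on $E$, so
that the maximum point avoids the singularities. The inequality $\gamma>m+2$ makes the
weight outweigh the term $\Delta\log u=-2(m+2)u^{2}$ in \eqref{equ-Laplacian}.
\end{remark}

\section{Applications}
The following consequences are known. Theorem \ref{thm-main} supplies each curvature
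bound with the constant in \eqref{equ-main}.

\subsection{Gauss map of minimal surfaces}
An oriented minimal surface in $\R^{3}$ with Weierstrass data $(g,\omega)$ has Gauss
map $g$ and induced metric \eqref{equ-metric} with $m=2$. Theorem \ref{thm-main} is
then Fujimoto's estimate for $\gamma>4$ \cite[Theorem C]{Fu1992}. For instance, if $g$
omits five values at mutual distances at least $L$, then
$$
|K(p)|^{1/2}\leq\frac{10^{4}(15/L)^{10}}{d(p)}.
$$
Corollary \ref{cor-complete} gives his four-value theorem \cite{Fu1988}.

\subsection{Gauss maps of other classes of surfaces}
As shown in \cite[Section 4]{Ka2015}, the case $m=2$ also governs the hyperbolic Gauss
map of a constant mean curvature one surface in $\H^{3}$ and the Lorentzian Gauss map
of a maxface in $\R^{3}_{1}$. The case $m=1$ governs the Lagrangian Gauss map of an
improper affine front and the ratio of canonical forms of a flat front in $\H^{3}$.
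The curvature bounds and ramification theorems stated there for these classes follow
from Theorem \ref{thm-main} and Corollary \ref{cor-complete} by the same substitutions.
The unicity theorems of \cite{Ka2015} are independent of the curvature bound and are
not treated here.

\end{document}
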